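\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\cdga}{\mathrm{cdga}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sint}{{\textstyle\int}}
\newcommand{\Cat}{\mathsf{M}}
\newcommand{\lnaft}{\mathsf{Lie}_n\mathsf{Alg}^{\mathrm{fin}}}
\newcommand{\LGrp}{\mathsf{Lie}_\infty\mathsf{Grp}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Exactness of the integration of $L_\infty$-algebras]
{A short proof of the exactness of the integration of $L_\infty$-algebras}
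\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lie $\infty$-groupoid, $L_\infty$-algebra, Kan fibration, Kuranishi map}

\begin{abstract}
Henriques' integration functor turns a finite type Lie $n$-algebra into a Lie $\infty$-group. Rogers and Zhu proved that it is exact with respect to quasi-split fibrations, by means of Postnikov towers and sheaves of homotopy groups. We give a self-contained proof that uses neither. In the charts provided by the Kuranishi map of \v{S}evera and \v{S}ira\v{n}, the horn projections of an integrated surjection are split linear surjections of Banach spaces, and the analysis needed to construct these charts is one Neumann series. The proof yields more: an $L_\infty$-morphism integrates to a Kan fibration if and only if its linear term is surjective, and a quasi-isomorphism integrates to a smooth simplicial homotopy equivalence. An appendix gives a short proof that Lie $\infty$-groupoids form an incomplete category of fibrant objects.
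\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Lie $\infty$-group is a reduced simplicial Banach manifold whose horn projections are surjective submersions. Henriques \cite{Hen} associated such an object $\sint L$ to every finite type Lie $n$-algebra $L$. Its $k$-simplices are the solutions of the Maurer--Cartan equation of $L$ in differential forms on $\Delta^k$. This is a smooth version of Sullivan's realization \cite{Sul}, and $L$ need not be nilpotent.

Rogers and Zhu compared the homotopy theories on the two sides of this construction. They showed that Lie $\infty$-groupoids form an incomplete category of fibrant objects \cite[Thm.~7.1]{RZ}. Their main result \cite[Thm.~9.16]{RZ} is that integration is exact with respect to a class of fibrations called quasi-split. It has since been used in the proof of Lie's third theorem for Lie $\infty$-algebras \cite{RW}.

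The only proof of exactness known to us is the original one. It handles fibrations by induction up the Postnikov tower of $L$, using the decomposition theorems of \cite{Rog}, Henriques' analysis of the tower, and gauge transformations valued in the Lie group that integrates $H_0(L)$. It handles weak equivalences through a long exact sequence of homotopy sheaves.

\subsection{Summary of main results}
In Theorem~\ref{thm:main} we prove that integration is exact with respect to all $L_\infty$-morphisms whose linear term is surjective. This class contains the quasi-split fibrations. It cannot be enlarged (Proposition~\ref{prop:converse}), which settles the question left open in \cite[Rmk.~9.11]{RZ}.

The argument is as follows. Choose free generators $x^i$ of the Chevalley--Eilenberg algebra of $L$, so that a $k$-simplex of $\sint L$ is a tuple of forms $a^i$. Let $h$ be the Poincar\'e homotopy centered at a vertex $j$ of $\Delta^k$. Then
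\[
(a^i)\longmapsto(dh\,a^i)
\]
is a diffeomorphism from $(\sint L)_k$ onto a Banach space of closed forms, and it commutes with restriction to the $j$th horn. In suitable generators a surjection just forgets some of the $a^i$. So the relative Kan condition only asks us to extend closed forms from a horn, which an explicit formula does. For weak equivalences, we split $L$ into a minimal and a contractible factor, and contract the integral of the latter by multiplying forms by an affine function.

The chart above is due to \v{S}evera and \v{S}ira\v{n} \cite[Secs.~4--5]{SS}, whose work is the closest to ours. They show, for $L_\infty$-algebroids, that it is an open embedding, using the smooth dependence of unstable manifolds on parameters, and they use it to fill horns in a single integration. In the nilpotent case, Getzler \cite{Get} had earlier used the Poincar\'e homotopy at a vertex to show that surjections integrate to fibrations. What we add is an elementary global inversion of the chart for Lie $n$-algebras, and the observation that it linearizes the \emph{relative} horn projections. The splitting of $L$ is the classical minimal model theorem \cite{Sul,Kon}. We prove all of these ingredients below, and we recover Henriques' theorem that $\sint L$ is a Lie $\infty$-group instead of assuming it.

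\subsection{Outline of paper}
Section~\ref{sec:gpd} fixes the definitions, and Section~\ref{sec:alg} contains two algebraic lemmas. The main theorem is proved in Section~\ref{sec:int}. Appendix~\ref{sec:app}, which is independent of that proof, establishes \cite[Thm.~7.1]{RZ} in its full generality.

\section{Higher groupoids and Kan fibrations}\label{sec:gpd}

Manifolds are smooth Banach manifolds. A \textbf{cover} is a surjective submersion, that is, a smooth surjection with a smooth local section through each point of its source. Covers form a subcanonical pretopology \cite[Sec.~4]{Hen}. We identify a manifold with the sheaf it represents, and we form limits among sheaves.

For a simplicial sheaf $X$ and a finite simplicial set $K$, let $X(K)$ be the sheaf of maps from $K$ to $X$. It is a finite limit of the $X_k$. A map $f\colon X\to Y$ has \textbf{horn projections} and \textbf{boundary projections}
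\begin{align*}
X_k&\longrightarrow \Lambda^k_j(f):=X(\Lambda^k_j)\times_{Y(\Lambda^k_j)}Y_k &&(k\ge1,\ 0\le j\le k),\\
X_k&\longrightarrow B_k(f):=X(\partial\Delta^k)\times_{Y(\partial\Delta^k)}Y_k &&(k\ge0).
\end{align*}
The \textbf{stalk} of a sheaf $F$ at a Banach space $E$ is $\colim_{\epsilon\to0}F(E_\epsilon)$, where $E_\epsilon\subseteq E$ is the open ball of radius $\epsilon$ about $0$.

\begin{definition}\label{def:kan}
A map of simplicial manifolds is a \textbf{Kan fibration} if its horn projections are covers between manifolds, and a \textbf{hypercover} if its boundary projections are. It is a \textbf{weak equivalence} if it induces a weak homotopy equivalence on every stalk. We call $X$ a \textbf{Lie $\infty$-groupoid} if $X\to *$ is a Kan fibration, and a \textbf{Lie $\infty$-group} if moreover $X_0=*$.
\end{definition}

\begin{definition}[{\cite[Sec.~2]{RZ}}]\label{def:icfo}
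Consider a category with finite products and with classes of weak equivalences and fibrations. Maps in both classes are called \textbf{acyclic fibrations}. The category is an \textbf{incomplete category of fibrant objects} (iCFO) if:
\begin{enumerate}
\item isomorphisms are acyclic fibrations;
\item weak equivalences satisfy 2 out of 3;
\item fibrations are closed under composition;
\item a pullback of a fibration is a fibration whenever it exists;
\item pullbacks of acyclic fibrations exist and are acyclic fibrations;
\item each diagonal factors as a weak equivalence followed by a fibration;
\item each map to the terminal object is a fibration.
\end{enumerate}
Let $\mathcal S$ be a class of fibrations containing the acyclic fibrations and the maps to the terminal object. A functor is \textbf{exact with respect to $\mathcal S$} if it preserves the terminal object and acyclic fibrations, takes maps in $\mathcal S$ to fibrations, and preserves pullbacks of maps in $\mathcal S$.
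\end{definition}

\begin{theorem}[{\cite[Thm.~7.1]{RZ}}]\label{thm:icfo}
With the Kan fibrations and the weak equivalences, Lie $\infty$-groupoids form an iCFO. Its acyclic fibrations are the hypercovers.
\end{theorem}

We postpone the proof to Appendix~\ref{sec:app}. Sections~\ref{sec:alg} and~\ref{sec:int} use only the definitions.

\section{Lie $n$-algebras}\label{sec:alg}

Fix $n\in\mathbb N\cup\{\infty\}$. A \textbf{finite type Lie $n$-algebra} is a real $L_\infty$-algebra $L=\bigoplus_{0\le p<n}L_p$ with every $L_p$ finite-dimensional. Equivalently, it is a differential $\delta$ on the free graded commutative algebra $\CE(L)=S(V)$, where $V^p=L_{p-1}^*$. A morphism $f\colon L\to L'$ in the category $\lnaft$ is a map of commutative dg algebras $f^*\colon\CE(L')\to\CE(L)$. The linear parts of $\delta$ and $f^*$ are dual to the differential of $L$ and to a chain map $f_1\colon L\to L'$.

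Following \cite{Rog}, $f$ is a \textbf{weak equivalence} if $f_1$ is a quasi-isomorphism, and a \textbf{fibration} if $f_1$ is onto in positive degrees. A fibration is \textbf{quasi-split} if $H(f_1)$ is onto and $H_0(L)\cong\ker H_0(f_1)\oplus H_0(L')$ as Lie algebras. We call $f$ a \textbf{surjection} if $f_1$ is onto in all degrees. The image of a fibration contains the boundaries in $L'_0$, so a fibration that is onto on $H_0$ is a surjection. In particular, \emph{acyclic fibrations and quasi-split fibrations are surjections}.

By \textbf{coordinates} on $L$ we mean homogeneous elements $x^i\in\CE(L)$ of positive degree whose linear parts form a basis of $V$. They generate $\CE(L)$, by induction on the degree, and they do so freely, by a dimension count. It follows that $f$ is an isomorphism whenever $f_1$ is.

\begin{lemma}\label{lem:surj}
Let $f\colon L\to L'$ be a surjection. If $x^i$ are coordinates on $L'$, then the $f^*x^i$ extend to coordinates on $L$. The pullback of $f$ along any $L''\to L'$ exists, and its Chevalley--Eilenberg algebra is the pushout $\CE(L'')\otimes_{\CE(L')}\CE(L)$.
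\end{lemma}

\begin{proof}
The linear part of $f^*$ is injective. Add to the $f^*x^i$ a basis of a graded complement $U\subseteq V$ of its image. Then $\CE(L)=\CE(L')\otimes S(U)$ as a graded algebra. So the pushout is the free graded algebra $\CE(L'')\otimes S(U)$. It therefore defines an object of $\lnaft$, which is the pullback.
\end{proof}

\begin{lemma}[Minimal models, cf.\ \cite{Sul,Kon}]\label{lem:min}
For $L\in\lnaft$ there is an isomorphism of dg algebras $\CE(L)\cong\CE(M)\otimes S(U\oplus\delta U)$, where $M\in\lnaft$ has zero differential and $\delta\colon U\to\delta U$ is bijective.
\end{lemma}

\begin{proof}
Let $A=\CE(L)$, let $A^+$ be its part of positive degree, and let $\delta_1$ be the linear part of $\delta$. Write $V=H\oplus U\oplus\delta_1U$ with $\delta_1H=0$ and $\delta_1|_U$ injective. Then $A$ is free on $H\oplus U\oplus\delta U$. Define a derivation $\eta$ of degree $-1$ by $\eta(\delta u)=u$ for $u\in U$ and $\eta(H)=\eta(U)=0$.

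The derivation $N=\delta\eta+\eta\delta$ commutes with $\delta$, is the identity on $U\oplus\delta U$, and maps $H$ into $(A^+)^2$. So on $(A^+)^m/(A^+)^{m+1}$ it multiplies each monomial by its number of factors from $U\oplus\delta U$. As $A$ is finite-dimensional in each degree, it is the direct sum of the generalized eigenspaces $A_0,A_1,\dots$ of $N$. These satisfy $A_vA_w\subseteq A_{v+w}$ and $\delta A_w\subseteq A_w$.

Replace $H$ by its projection $\tilde H$ to $A_0$, which does not change linear parts. Now $A$ is free on $\tilde H\subseteq A_0$ and $U\oplus\delta U\subseteq A_1$. Hence $S(\tilde H)=A_0$ is closed under $\delta$, and we take it to be $\CE(M)$.
\end{proof}

\section{Integration of Lie $n$-algebras}\label{sec:int}

\subsection{From Lie $n$-algebras to closed forms}
Fix $r\ge1$. Let $\Omega(\Delta^k)$ be the dg Banach algebra of forms $\omega$ on the $k$-simplex such that $\omega$ and $d\omega$ are of class $C^r$. Let $Z^p(\Delta^k)$ be its subspace of closed $p$-forms. Henriques' functor is
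\[
(\sint L)_k=\hom_{\cdga}\bigl(\CE(L),\Omega(\Delta^k)\bigr).
\]
In coordinates, with $\delta x^i=Q^i(x)$, a $k$-simplex is a tuple $a=(a^i)$ of $C^r$-forms of degrees $|x^i|$ satisfying the Maurer--Cartan equation $da=Q(a)$. Only finitely many $a^i$ can be nonzero. A family of simplices is smooth when the $a^i$ depend smoothly on the parameter in $\Omega(\Delta^k)$; see \cite[Rmk.~9.2]{RZ}. Since $da=Q(a)$, this is the same as smoothness in the $C^r$-norm. Thus, as a sheaf, $(\sint L)_k$ is
\begin{equation}\label{eq:sheaf}
T\longmapsto\hom_{\cdga}\bigl(\CE(L),C^\infty(T,\Omega(\Delta^k))\bigr).
\end{equation}

Place a chosen vertex $j$ of $\Delta^k$ at the origin of $\R^k$. Let $\lambda_\tau$ be the dilation by $\tau\in[0,1]$, and let $\iota$ be contraction with the Euler vector field. For $s\ge0$ we use the $C^s$-norm $\|\sum_I\omega_I\,dt^I\|=\sum_I\sum_{|\alpha|\le s}\sup|\partial^\alpha\omega_I|/\alpha!$. It is submultiplicative, and $\|\lambda_\tau^*\|\le\tau^p$ on $p$-forms. Hence the Poincar\'e homotopy
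\[
h\omega=\int_0^1\tau^{-1}\lambda_\tau^*\,\iota\omega\;d\tau
\]
is bounded on $C^s$-forms. We have $\iota h=h\iota=0$, and $dh+hd=\id$ on $C^1$-forms of positive degree. Also, $h$ commutes with restriction to the faces that contain $j$.

The next lemma contains all of the analysis. It does not assume $\delta^2=0$.

\begin{lemma}\label{lem:kur}
Let $x^i$ be graded commuting variables of positive degrees, finitely many in each degree, and let $Q^i(x)$ be any polynomials of degrees $|x^i|+1$. For each $s\ge0$, the \textbf{Kuranishi map}
\[
\kappa(a)=a-hQ(a)
\]
is a diffeomorphism of the Banach space of tuples $(a^i)$ of $C^s$-forms on $\Delta^k$ of degrees $|x^i|$.
\end{lemma}

\begin{proof}
The map $\kappa$ is polynomial, hence smooth. We show that $\kappa(a)=z$ has a unique solution, and that it depends smoothly on $z$. For $b=a-z$ the equation reads $b=hQ(z+b)$. This forces $\iota b=0$, so we look for $b$ in the kernel of $\iota$. That kernel is closed under products and is annihilated by $h$.

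Let $b_p$ be the column of those $b^i$ with $|x^i|=p$. For such an $i$, expand $Q^i(z+b)$ into monomials in $z$ and $b$, each of degree $p+1$. A monomial with a factor $b^l$ of degree at least $p$ is a scalar multiple of $b^l$, of $b^mb^l$, or of $z^mb^l$ with $|x^m|=1$ and $|x^l|=p$. The first two kinds are annihilated by $h$. The equation is therefore the triangular system
\begin{equation}\label{eq:tri}
b_p-h(\mu\,b_p)=hR_p(z,b_1,\dots,b_{p-1}),\qquad 1\le p\le k,
\end{equation}
where $R_p$ is polynomial and $\mu$ is a matrix of $1$-forms depending linearly on $z$.

Consider the operator $J\beta=h(\mu\beta)$ on the Banach space of columns of $p$-forms with $\iota\beta=0$. There $\iota(\mu\beta)=(\iota\mu)\beta$, so
\[
J\beta=\int_0^1g_\tau\,\lambda_\tau^*\beta\;d\tau,\qquad g_\tau:=\tau^{-1}\lambda_\tau^*\iota\mu .
\]
The norms of the matrices of functions $g_\tau$ are bounded by a constant $c$ independent of $\tau$. Since $\lambda_\tau^*g_\sigma=\tau g_{\tau\sigma}$, induction on $m$ gives
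\[
J^m\beta=\int_{1\ge\tau_1\ge\dots\ge\tau_m\ge0}g_{\tau_1}\cdots g_{\tau_m}\,\lambda_{\tau_m}^*\beta\;d\tau_1\cdots d\tau_m .
\]
Thus $\|J^m\|\le c^m/m!$, and $\id-J$ has the inverse $\sum_mJ^m$. The operator $J$ is a bounded linear function of $z$, and inversion of operators is smooth. So \eqref{eq:tri} determines $b_1,\dots,b_k$ in turn as smooth functions of $z$.
\end{proof}

\begin{proposition}[cf.\ {\cite[Sec.~4]{SS}}]\label{prop:chart}
For any coordinates $x^i$ on $L$ and any vertex $j$ of $\Delta^k$, the map
\[
(\sint L)_k\longrightarrow\prod_iZ^{|x^i|}(\Delta^k),\qquad(a^i)\longmapsto(dh\,a^i),
\]
is an isomorphism of sheaves. In particular $(\sint L)_k$ is a manifold.
\end{proposition}

\begin{proof}
If $da=Q(a)$, then $\kappa(a)=a-hda=dha$. By Lemma~\ref{lem:kur} with $s=r$, it remains to show that a tuple $a$ of $C^r$-forms satisfies $da=Q(a)$ whenever $\kappa(a)$ is closed.

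Let $F=da-Q(a)$, a tuple of continuous forms, and let $\partial_l$ be the left derivative with respect to $x^l$. Since $\sum_lQ^l\partial_lQ^i=\delta^2x^i=0$, we have $d\,Q^i(a)=\sum_lF^l\,\partial_lQ^i(a)$. Therefore
\[
d\kappa(a)^i=da^i-Q^i(a)+h\,d\,Q^i(a)=F^i+h\sum_lF^l\,\partial_lQ^i(a).
\]
Adjoin variables $y^i$ of degrees $|x^i|+1$, with associated polynomials $-\sum_ly^l\partial_lQ^i(x)$. The Kuranishi map of this larger system sends $(a,F)$ to $(\kappa(a),d\kappa(a))$ and $(a,0)$ to $(\kappa(a),0)$. It is injective by Lemma~\ref{lem:kur} with $s=0$. Hence $d\kappa(a)=0$ implies $F=0$.
\end{proof}

\subsection{Integrating fibrations}

\begin{theorem}\label{thm:fib}
If $f\colon L\to L'$ is a surjection, then $\sint f$ is a Kan fibration. In particular, every $\sint L$ is a Lie $\infty$-group.
\end{theorem}

\begin{proof}
Fix a horn $\Lambda=\Lambda^k_j$ of $\Delta=\Delta^k$, and place the vertex $j$ at the origin. The barycentric coordinates $t_l$ with $l\ne j$ are then linear coordinates on $\R^k$. The horn is glued from the faces $\Delta_I=\{t_l=0\text{ for }l\in I\}$, where $I$ is a nonempty set of indices other than $j$. All of these faces contain $j$.

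Let $Z^p(\Lambda)$ be the Banach space of families $\omega_I\in Z^p(\Delta_I)$ that are compatible with restriction. Let $\pi_I\colon\Delta\to\Delta_I$ be the coordinate projection. Then restriction $Z^p(\Delta)\to Z^p(\Lambda)$ has the bounded linear section
\begin{equation}\label{eq:ext}
(\omega_I)\longmapsto\sum_I(-1)^{|I|-1}\pi_I^*\omega_I,
\end{equation}
a version of Moore's horn filler. Indeed, on the facet $t_l=0$ the terms indexed by $I$ and $I\cup\{l\}$ cancel for every nonempty $I\not\ni l$, and only $\omega_{\{l\}}$ remains.

By Lemma~\ref{lem:surj}, choose coordinates $x^i$ on $L'$ and $(f^*x^i,u^\alpha)$ on $L$. Then $\sint f$ forgets the forms assigned to the $u^\alpha$. Put $Z_x=\prod_iZ^{|x^i|}$ and $Z_u=\prod_\alpha Z^{|u^\alpha|}$. Apply Proposition~\ref{prop:chart} to $\Delta$ and to each $\Delta_I$, always with the vertex $j$. For $K=\Delta$ and $K=\Lambda$ we obtain isomorphisms
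\[
(\sint L)(K)\cong Z_x(K)\times Z_u(K),\qquad(\sint L')(K)\cong Z_x(K).
\]
They commute with restriction from $\Delta$ to $\Lambda$, and they turn $\sint f$ into the first projection. So $\Lambda^k_j(\sint f)$ is a Banach space, and the horn projection is
\[
\id\times(\text{restriction})\colon\ Z_x(\Delta)\times Z_u(\Delta)\longrightarrow Z_x(\Delta)\times Z_u(\Lambda).
\]
By \eqref{eq:ext} this is a split linear surjection, hence a cover. For the last assertion, take $L'=0$ and note that $(\sint L)_0=*$.
\end{proof}

The converse is not needed for exactness, but it shows that the theorem is sharp.

\begin{proposition}\label{prop:converse}
If $\sint f$ is a Kan fibration, then $f\colon L\to L'$ is a surjection.
\end{proposition}

\begin{proof}
Otherwise we can choose coordinates on $L'$ one of which, say $\xi$ of degree $k$, is such that $f^*\xi$ has no linear part. Let $\omega\neq0$ be a constant $k$-form on $\Delta^k$. In the chart of Proposition~\ref{prop:chart} at the vertex $0$, let $a'_\epsilon\in(\sint L')_k$ have $\xi$-component $\epsilon\omega$ and all other components zero. Then $a'_\epsilon$ restricts to zero on $\Lambda^k_0$. Also $a'_\epsilon(\xi)=\epsilon\omega$, because $hd$ vanishes on forms of top degree.

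Since the horn projection is a submersion, the curve $(0,a'_\epsilon)$ in $\Lambda^k_0(\sint f)$ lifts for small $\epsilon$ to a smooth curve $a_\epsilon$ in $(\sint L)_k$ with $a_0=0$. Then $\epsilon\omega=a_\epsilon(f^*\xi)=O(\epsilon^2)$, a contradiction.
\end{proof}

\subsection{Integrating weak equivalences}

\begin{theorem}\label{thm:weq}
If $f\colon L\to L'$ is a weak equivalence, then $\sint f$ is a homotopy equivalence of simplicial manifolds. In particular, it is a weak equivalence.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:min} provides weak equivalences $i\colon M\to L$ and $\pi\colon L\to M$. A dg algebra map out of $S(U\oplus\delta U)$ is determined by its values on a basis $u^\alpha$ of $U$, and these are arbitrary. Hence
\[
\sint L\cong\sint M\times P,\qquad P_k=\prod_\alpha\Omega^{|u^\alpha|}(\Delta^k),
\]
and $\sint i$ and $\sint\pi$ are the zero section and the projection. The simplicial Banach space $P$ is contractible (compare \cite[Lemma~3.2]{Get}): the formula
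\[
\Delta^1\times P\longrightarrow P,\qquad\bigl(\theta\colon[k]\to[1],\ \omega\bigr)\longmapsto\Bigl(\sum_{\theta(l)=1}t_l\Bigr)\,\omega,
\]
defines a smooth simplicial homotopy from $0$ to the identity. So $\sint i$ and $\sint\pi$ are homotopy equivalences.

Choose $\pi'\colon L'\to M'$ in the same way. The linear term of $\pi'fi\colon M\to M'$ is a quasi-isomorphism of complexes with zero differential, so $\pi'fi$ is an isomorphism. By 2 out of 3, $\sint f$ is a homotopy equivalence. Finally, a smooth simplicial homotopy induces a simplicial homotopy on every stalk.
\end{proof}

\subsection{The exactness of integration}

\begin{theorem}\label{thm:main}
Let $n\in\mathbb N\cup\{\infty\}$, and let $\LGrp$ be the category of Lie $\infty$-groups.
\begin{enumerate}
\item The functor $\sint\colon\lnaft\to\LGrp$ preserves finite products, weak equivalences and acyclic fibrations. It takes every surjection, and so every quasi-split fibration, to a Kan fibration.
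\item It takes the pullback of a surjection along any morphism to a pullback square of simplicial manifolds, hence of Lie $\infty$-groups.
\end{enumerate}
Thus $\sint$ is exact with respect to the surjections, and in particular with respect to the quasi-split fibrations.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:surj}, the pullback of a surjection is a pushout of dg algebras. By \eqref{eq:sheaf}, each $(\sint -)_k$ takes such a pushout to a pullback of sheaves. This proves (2). Since $\sint0=*$ and every $L\to0$ is a surjection, finite products are preserved. The rest of (1) follows from Theorems~\ref{thm:fib} and~\ref{thm:weq}, because acyclic fibrations are surjections.
\end{proof}

\appendix
\section{Higher groupoids as an incomplete category of fibrant objects}\label{sec:app}

The plan of this appendix is that of \cite[Secs.~6--7]{RZ}, which builds on \cite{BG}. The induction for hypercovers is the one in \cite[Prop.~6.7]{RZ}. The local section argument in Lemma~\ref{lem:ban} and the use of constant objects for axiom (4) are as in \cite[Sec.~3]{Zeng}. We shorten the rest by working with covers of arbitrary sheaves, so that representability has to be checked only in degree zero.

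Let $\Cat$ be a category with finite products and a subcanonical pretopology. Thus the covers include the isomorphisms and are closed under composition, and pullbacks of covers exist and are covers. Suppose we are given a family of functors from sheaves to sets, called stalks, which preserve finite limits, take covers to surjections, and satisfy the following condition.
\begin{itemize}
\item[(L)] Let $U\xrightarrow{p}V\xleftarrow{q}W$ be maps in $\Cat$, with $q$ surjective on stalks. Suppose there are $T\in\Cat$ and a map $T\to U\times_VW$, surjective on stalks, whose component $T\to W$ is a cover. Then $p$ is a cover.
\end{itemize}
Every locally stalkwise pretopology in the sense of \cite[Def.~6.5]{RZ} is an example. Indeed, (L) is one of its axioms, and its points preserve colimits, hence epimorphisms such as covers. Definition~\ref{def:kan} makes sense in $\Cat$, where we speak of $\infty$-groupoids.

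\begin{theorem}\label{thm:general}
The $\infty$-groupoids in $\Cat$ form an iCFO whose acyclic fibrations are the hypercovers.
\end{theorem}

Theorem~\ref{thm:icfo} is a special case, by the next lemma.

\begin{lemma}\label{lem:ban}
Banach manifolds, with the stalks of Section~\ref{sec:gpd}, satisfy these hypotheses.
\end{lemma}

\begin{proof}
Filtered colimits commute with finite limits, and covers have local sections. So only (L) needs proof. The stalk at $E=0$ is the set of points. Hence $T\to W\to V$ is onto, and so is $p$. Let $u\in U$. Lifting the germ of a chart at $p(u)$ gives a local section $\sigma$ of $q$ near $p(u)$. Lift the point $(u,\sigma p(u))$ to $T$, and choose a local section $\sigma'$ of $T\to W$ through this lift. The $U$-component of $\sigma'\sigma$ is a local section of $p$ through $u$.
\end{proof}

An \textbf{expansion} is an inclusion of simplicial sets obtained by filling finitely many horns. The inclusions of the vertex $j$ into $\Lambda^k_j$ and into $\Delta^k$ are expansions: attach the other faces containing $j$ in order of dimension. We need one more well-known example.

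\begin{lemma}\label{lem:prism}
The inclusion of $K=(\Lambda^k_j\times\Delta^1)\cup(\Delta^k\times\partial\Delta^1)$ into $\Delta^k\times\Delta^1$ is an expansion.
\end{lemma}

\begin{proof}
Reversing both orders if necessary, assume $j<k$. A simplex lies in $K$ exactly when it lies in one end of the prism or has no vertex over some $i\ne j$. For $0\le l\le k$, let $x_l$ be the simplex with vertices $(0,0),\dots,(l,0),(l,1),\dots,(k,1)$. Put $w_l=x_{l-1}\cap x_l$ for $1\le l\le k$. Attach, in this order:
\begin{enumerate}
\item each $w_l$ with $l\ne j+1$, together with the facet opposite its vertex over $j$;
\item the simplex $x_j$, together with its facet $w_{j+1}$;
\item each $x_l$ with $l\ne j$, together with the facet opposite its vertex over $j$.
\end{enumerate}
The named facets are distinct and do not lie in $K$. Every other facet of an attached simplex lies in $K$ or is a $w_l$ attached earlier. So each attachment fills a horn.
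\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Call a map of sheaves a cover if its pullback to every object of $\Cat$ is a cover in $\Cat$. Such maps are closed under composition and pullback. If the target is representable, then so is the source, and the map is a cover in the original sense. Call a map of simplicial sheaves a \emph{fibration} if its horn projections are covers. The horn projections of a composite or a pullback are composites of pullbacks of the given ones, so fibrations are also closed under composition and pullback.

If $X\to*$ is a fibration and $K\subseteq K'$ is an expansion, then $X(K')\to X(K)$ is a cover. Taking $K$ to be a vertex, we find:
\begin{itemize}
\item[($*$)] If $X\to*$ is a fibration and $X_0$ is representable, then $X$ is an $\infty$-groupoid.
\end{itemize}
For a map $f\colon X\to Y$ of $\infty$-groupoids, $\Lambda^k_j(f)$ is a cover of $X(\Lambda^k_j)$ and hence is representable. So the fibrations between $\infty$-groupoids are exactly the Kan fibrations. This gives finite products and axioms (1), (3) and (7). Axiom (2) holds on stalks.

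\emph{Hypercovers.} Write $q_k\colon X_k\to B_k$ for the boundary projections of $f$. A boundary is a horn together with one more face, so
\begin{equation}\label{eq:bd}
B_{k+1}=X_k\times_{B_k}\Lambda^{k+1}_j(f).
\end{equation}
If $f$ is a hypercover, then by \eqref{eq:bd} each horn projection is a composite of two covers. The stalks of $f$ are trivial Kan fibrations, so $f$ is an acyclic fibration.

Conversely, let $f$ be an acyclic fibration. Its stalks are trivial Kan fibrations, so all $q_k$ are surjective on stalks. So is $\Lambda^{k+1}_j(f)\to B_k$, since $q_kd_j$ factors through it and $d_j$ has a section. Suppose $B_k$ is representable, as $B_0=Y_0$ is. Apply (L) to \eqref{eq:bd}, with $q_{k+1}$ as the map from $T=X_{k+1}$. It shows that $q_k$ is a cover, and then $B_{k+1}$ is representable by \eqref{eq:bd}. By induction, $f$ is a hypercover.

\emph{Pullbacks.} Let $f\colon X\to Y$ be a Kan fibration and $Z\to Y$ any map of $\infty$-groupoids. The map of simplicial sheaves $Z\times_YX\to Z$ is a fibration. By ($*$), it is a Kan fibration of $\infty$-groupoids as soon as $Z_0\times_{Y_0}X_0$ is representable. This holds whenever a pullback exists among $\infty$-groupoids, because $X\mapsto X_0$ is right adjoint to the constant functor. That proves (4). It also holds if $f$ is acyclic, because then $X_0\to Y_0$ is a cover. Trivial Kan fibrations of simplicial sets are stable under pullback, so (5) follows.

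\emph{Path objects.} Put $X^I_k=X(\Delta^k\times\Delta^1)$. The horn projections of $X^I\to X\times X$ are the restrictions along the inclusions of Lemma~\ref{lem:prism}, so this map is a fibration. Since $X^I_0=X_1$, ($*$) shows that $X^I$ is an $\infty$-groupoid. On each stalk, $X\to X^I$ is the inclusion of the constant paths into a simplicial path space, which is a homotopy equivalence. This proves (6).
\end{proof}

\end{document}
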